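\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\calclayout

\title{The volume of a random petal knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the knot described by a petal diagram whose $n$ strands are stacked in uniformly random order. We prove that its hyperbolic volume, defined in general as the total volume of the hyperbolic pieces of its complement, is asymptotic to $\pi n\log n$, both in expectation and in probability.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$. A \emph{petal diagram} for $K$ is a projection with just one multiple point, where an odd number $n$ of straight strands cross, and whose remaining arcs are $n$ unnested loops. Adams et al.\ \cite{petal} showed that every knot has such a diagram. Listing the heights of the strands in the order in which the knot runs through them gives a permutation $\sigma\in S_n$. This permutation determines the knot, which we denote by $K_\sigma$. Colton, Glover, Hughes and Sandberg \cite{CGHS} found moves that connect any two permutations describing the same knot.

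Taking $\sigma$ uniformly at random gives the \emph{Petaluma model} of Even-Zohar, Hass, Linial and Nowik. They studied its finite type invariants \cite{EHLN1} and showed that the probability of each knot type tends to zero \cite{EHLN2}. Less is known about the geometry of these knots. Write $\vol(K)$ for the sum of the volumes of the hyperbolic pieces of $S^3\setminus K$, which is the usual hyperbolic volume when $K$ is hyperbolic. The bipyramid decompositions of Adams and Kehne \cite{AK} give an upper bound of order $n\log n$ for the volume of $K_\sigma$. Even-Zohar \cite[\S4.4]{EZ} reports experiments in which the volume appears to concentrate around a curve of the form $An\log Bn$, and raises the problem of proving a lower bound. We prove that the volume does concentrate, and that $A=\pi$.

\begin{theorem}\label{thm:main}
Let $n$ be odd and let $\sigma\in S_n$ be uniformly random. Then
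\[
\E\,\bigl|\vol(K_\sigma)-\pi n\log n\bigr|=O\bigl(n\sqrt{\log n}\bigr).
\]
In particular, $\vol(K_\sigma)/(n\log n)$ converges to $\pi$ in probability.
\end{theorem}

We know of no earlier superlinear lower bound in this model. In other models, Obeidin \cite{Ob} proved linear bounds on the expected volume of random alternating links, and Viaggi \cite{Vi} proved a law of large numbers, with an inexplicit constant, for random gluings along a fixed surface. Theorem~\ref{thm:main} neither assumes nor asserts that $K_\sigma$ is hyperbolic.

The paper is arranged as follows. Section~\ref{sec:cutting} recalls how volume behaves when a manifold is cut along a surface, following Agol, Storm and Thurston \cite{AST}. In Section~\ref{sec:tangles} we attach a volume $U(\sigma)$ to the multicrossing itself, and show that it bounds $\vol(K_\sigma)$ from above. In Section~\ref{sec:deforming} we compute the mean of $U(\sigma)$. This uses the relation between renormalized volume and accessory parameters, which goes back to \cite{ZT,TT}, and an average over circles in the spirit of the formulas for sums of Lyapunov exponents in \cite{Fo,EKZ}. Finally, in Section~\ref{sec:proof} we cut a random petal knot into many independent multicrossings while losing almost none of its volume, and deduce Theorem~\ref{thm:main}. Logarithms are natural. The letters $C$ and $c$ denote positive absolute constants, and implied constants are also absolute.

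\section{Cutting and doubling link complements}\label{sec:cutting}

\subsection{Volume}
Let $M$ be a compact orientable $3$-manifold whose boundary is a possibly empty union of tori. We write $\vol(M)$ for the total volume of the hyperbolic pieces in its geometric decomposition. For a link $L$ in a closed manifold, $\vol(L)$ refers to the exterior of $L$. This quantity is a constant multiple of the simplicial volume. It is additive under connected sum and under gluing along incompressible tori, and it does not increase under Dehn filling \cite{So,Th}. In particular, it does not increase when components of a link are deleted.

If $F\subset M$ is a properly embedded two-sided surface, let $M_F$ be the result of cutting $M$ along $F$ and doubling along the two resulting copies of $F$.

\begin{lemma}\label{lem:cut}
Suppose that $F$ is incompressible and that each of its components has negative Euler characteristic. Then $\vol(M)\geq\frac12\vol(M_F)$. Equality holds if every component of $F$ is a pair of pants.
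\end{lemma}

\begin{proof}
For hyperbolic $M$ the inequality is \cite[Theorem~9.1]{AST}, and the equality holds because incompressible pairs of pants are isotopic to totally geodesic ones \cite{Ad}.

In general, the spheres of a prime decomposition can be chosen disjoint from $F$. Cutting along them and capping off changes neither side. So we may assume that $M$ is connected and irreducible, and that $F\neq\emptyset$. Then $\pi_1M$ is nonabelian, so $\partial M$ is incompressible. Isotope the JSJ tori to meet $F$ minimally. Those which meet $F$ are cut into essential annuli, and these double to incompressible tori in $M_F$. Both sides are therefore sums over the JSJ pieces, in each of which $F$ is essential. In a Seifert fibered piece $F$ is horizontal or vertical, and both sides vanish. In a hyperbolic piece the first paragraph applies. If $F$ consists of pairs of pants, then so does its intersection with a hyperbolic piece, since such a piece has no essential annuli.
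\end{proof}

\subsection{Tangles}
A \emph{tangle} $(Y,T)$ consists of a compact orientable $3$-manifold and a properly embedded $1$-manifold. Doubling along $\partial Y$ gives a link $DT$ in a closed manifold $DY$. If $\cP$ is a multicurve on $\partial Y\setminus T$, we set
\[
u(Y,T,\cP)=\tfrac12\vol(DT\cup\cP).
\]
We omit $\cP$ from the notation when it is empty.

\section{Multicrossing tangles and stacks}\label{sec:tangles}

\subsection{Multicrossing tangles}
Let $\D$ be the closed unit disk, let $m\geq3$, and let $\sigma\in S_m$. The tangle $T_\sigma\subset[0,1]\times\D$ consists of $m$ horizontal diameters, of which the $j$th has angle $\pi j/m$ and height $\sigma(j)/(m+1)$. Number the endpoints $1,\dots,2m$ counterclockwise, so that the $j$th strand joins $j$ to $j+m$. For $2\leq l\leq 2m-2$, let $c_l$ be the boundary of a vertical disk which separates the endpoints $1,\dots,l$ from the others. These curves form a pants decomposition $\cP_m$ of the punctured boundary sphere. We define
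\[
U(\sigma)=u([0,1]\times\D,\,T_\sigma,\,\cP_m).
\]

\begin{lemma}\label{lem:upper}
The link $DT_\sigma\cup\cP_m$ is hyperbolic. If $m$ is odd, then $\vol(K_\sigma)\leq U(\sigma)$.
\end{lemma}

\begin{proof}
The exterior of $T_\sigma$ is a handlebody. If $\mu_l$ is the homology class of a small loop around the $l$th endpoint, then $\mu_1,\dots,\mu_m$ is a basis and $\mu_{l+m}=-\mu_l$. The class of $c_l$ is $\mu_1+\dots+\mu_l$ for $l\leq m$, and $\mu_{l-m+1}+\dots+\mu_m$ for $l\geq m$. Thus the curves $c_l$ and the $m$ meridians have primitive, pairwise nonproportional classes. They therefore generate pairwise nonconjugate maximal cyclic subgroups of a free group, and so define a pared structure on the handlebody. By Thurston's hyperbolization theorem \cite{Ka} there is a geometrically finite structure with exactly these cusps. Its convex core is bounded by totally geodesic thrice-punctured spheres, and doubling the core proves the first claim.

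We obtain $K_\sigma$ by adding a tangle $T_0$ of trivial arcs outside the cylinder, which join the endpoints $(2,3),(4,5),\dots,(2m,1)$. Each $c_l$ separates $1$ from $2m$, so it is also homologically nontrivial in the exterior of $T_0$. Hence the pairs of pants of $\cP_m$ are incompressible in the complement of $K_\sigma\cup\cP_m$, and Lemma~\ref{lem:cut} gives
\[
\vol(K_\sigma)\leq\vol(K_\sigma\cup\cP_m)=U(\sigma)+\tfrac12\vol(DT_0\cup\cP_m).
\]
In the last link the curves $c_l$ are meridians of the doubled arc $(2m,1)$, and the doubled arc $(2j,2j+1)$ is a meridian of $c_{2j}$. This is a connected sum of Hopf links, so its volume is zero.
\end{proof}

\subsection{Stacks}
Let $w$ be a finite sequence of multicurves on a punctured sphere $\Sigma$. Place them in cyclic order on distinct fibers of $\Sigma\times S^1$. We call their complement the \emph{stack} of $w$. It is a link complement in $S^2\times S^1$, and we denote its volume by $\langle w\rangle$. Write $\overline w$ for the reverse of $w$. If $\cQ_1,\dots,\cQ_r$ are pants decompositions and $\cQ_{r+1}=\cQ_1$, then Lemma~\ref{lem:cut} gives
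\begin{equation}\label{eq:stack}
\langle \cQ_1,w_1,\dots,\cQ_r,w_r\rangle=\tfrac12\sum_{i=1}^r\langle \cQ_i,w_i,\cQ_{i+1},\overline w_i\rangle
\end{equation}
for any sequences $w_1,\dots,w_r$.

Now let $\Sigma$ have $2m$ punctures equally spaced on the equator. Think of the $2m$ equatorial arcs between them as the vertices of a polygon. A diagonal of the polygon corresponds to a curve crossing the equator twice, and a triangulation corresponds to a pants decomposition, which we call \emph{round}. If $\cQ$ and $\cQ'$ differ by flipping one diagonal, then the stack of $(\cQ,\cQ')$ splits along vertical tori into Seifert fibered pieces and one fixed manifold lying over a four-holed sphere. So each flip contributes an absolute constant to \eqref{eq:stack}. This way of bounding volume is due to Agol \cite{Ag}.

Let $\gamma_1,\dots,\gamma_m$ be the great circles through the poles and the midpoints of the equatorial arcs, in counterclockwise order. Given $\sigma\in S_m$, list the $\gamma_j$ in order of increasing $\sigma(j)$ as $\delta_1,\dots,\delta_m$, and set
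\[
w_\sigma=(\delta_1,\dots,\delta_m),\qquad
\widehat w_\sigma=(\delta_1,\dots,\delta_{m-1},\delta_m,\delta_{m-1},\dots,\delta_2).
\]

\begin{lemma}\label{lem:stack}
We have $2U(\sigma)\leq\langle w_\sigma\rangle\leq Cm\log m$.
\end{lemma}

\begin{proof}
View $S^2\times S^1$ as the double of the solid torus $S^1\times\D$. The curves of $w_\sigma$ form the double of $T_\sigma$, and the punctures give longitudes $e_0,\dots,e_{2m-1}$ on the boundary torus, where $e_l$ runs between the endpoints $l$ and $l+1$. Attaching a $2$-handle along $e_0$ turns the solid torus into a ball containing $T_\sigma$, on whose boundary $e_l$ becomes $c_l$. Hence the complement of $DT_\sigma\cup\cP_m$ is a Dehn filling of the stack. This is the first inequality.

For the second, fix a triangulation of the polygon whose dual tree has diameter $O(\log m)$. Any diagonal crosses $O(\log m)$ of its edges, and can be introduced by that many flips. So there is a closed path of $O(m\log m)$ flips along which $\delta_1,\dots,\delta_m$ appear in order. Apply \eqref{eq:stack} and delete the extra curves.
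\end{proof}

\begin{lemma}\label{lem:hyperbolic}
The stack of $\widehat w_\sigma$ is hyperbolic.
\end{lemma}

\begin{proof}
Incompressible fibers cut the stack into irreducible blocks, each of which is $\Sigma\times[0,1]$ with one curve $\delta_i$ removed. So the stack is irreducible. The group of a block is a copy of $\Z^2$ amalgamated with two free groups, along cyclic subgroups which are malnormal in those free groups. Hence every incompressible torus in a block is boundary parallel.

Consider an incompressible torus which meets the fibers minimally and nontrivially. It is cut into annuli, whose cores project to a single simple curve $\delta$ on $\Sigma$, up to homotopy. In $\Sigma\times[0,1]$ each annulus is either isotopic to a vertical one or parallel into a fiber. In the first case $\delta$ has intersection number zero with the curve $\delta_i$ of that block. In the second case, minimality forces the region of parallelism to contain $\delta_i$, and so $\delta=\delta_i$. But then the next annulus shows that $\delta_i$ has intersection number zero with the curve of a neighboring block, which is false. So all the annuli are vertical, and $\delta$ misses every $\gamma_j$. These curves fill $\Sigma$. Thus $\delta$ is peripheral and the torus is boundary parallel.

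The stack is therefore atoroidal. It has more than three cusps, so it is not Seifert fibered, and Thurston's theorem applies.
\end{proof}

\section{Deforming tangles}\label{sec:deforming}

\subsection{Renormalized volume}
Let $(Y,T)$ be a tangle whose boundary consists of spheres, with $N$ endpoints in total. Let $Y_k$ be the orbifold with cone angle $2\pi/k$ along $T$, where $k$ is large. Suppose that $Y_k$ has a convex cocompact hyperbolic structure. Then every point $X$ in the Teichm\"uller space of $\partial Y_k$ is the conformal boundary $\Omega/\Gamma$ of a unique such structure $\mathbb H^3/\Gamma$; see \cite{Ka}. We write $V_R(X)$ for its renormalized volume, $V_C(X)$ for the volume of its convex core, and $\beta(X)$ for the length of its bending lamination. Geodesic length in the hyperbolic metric of $X$ is denoted by $\ell_X$.

By the Margulis lemma there is an absolute $\epsilon_0>0$ such that the primitive closed geodesics on $X$ shorter than $\epsilon_0$ are simple, are pairwise disjoint, and miss the cone points. Call $X$ \emph{regular} if each of them has infinite order in $\Gamma$. We use the following facts.

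\begin{enumerate}
\item[(F1)] We have $V_C-\frac12\beta\leq V_R\leq V_C-\frac14\beta$; see \cite{Sch} and \cite[\S3]{BBB}.
\item[(F2)] Let $\phi$ be the Schwarzian derivative of the universal covering of each component of $\Omega$, regarded as a quadratic differential on $X$. The derivative of $V_R$ in the direction of a Beltrami differential $\mu$ is $\re\int_X\phi\mu\,dx\,dy$; see \cite{KS} and \cite[\S3]{BBB}.
\item[(F3)] If $f$ is univalent on the disk of radius $r$ about $z$, then its Schwarzian derivative at $z$ has modulus at most $6/r^2$. This is the Kraus--Nehari bound. It implies that at a regular point the pointwise hyperbolic norm of $\phi$ is at most $\frac32\coth^2(\epsilon_0/4)$ \cite[\S2.4]{BBB}. By (F2), the Weil--Petersson gradient of $V_R$ at a regular point has norm at most $C\sqrt N$.
\item[(F4)] The Weil--Petersson completion is CAT(0), and length functions are convex along geodesics. If $\cP$ is a pants decomposition, the geodesic from $X$ to the point where $\cP$ is pinched stays in Teichm\"uller space until its endpoint, and has length at most $C\sqrt{\ell_X(\cP)}$; see \cite{Wo}. We call it the \emph{$\cP$-pinching geodesic} from $X$.
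\end{enumerate}

These facts are stated in the references for manifolds and surfaces. They pass to orbifolds by taking a finite regular manifold cover, in whose Teichm\"uller space ours is the fixed set of the deck group. A cover of degree $d$ multiplies volumes, areas and total lengths by $d$, and Weil--Petersson distances by $\sqrt d$. So none of the constants depends on $k$.

\subsection{Pinching}
The next lemma adapts Schlenker's Weil--Petersson bound \cite{Sch} to our setting.

\begin{lemma}\label{lem:pinch}
Suppose that $DT\cup\cP$ is hyperbolic.
\begin{enumerate}
\item[(a)] For large $k$, the orbifold $Y_k$ has a convex cocompact structure whose conformal boundary $X_k$ satisfies $V_R(X_k)\to u(Y,T,\cP)$ and $\ell_{X_k}(\cP)\to0$. For a curve $\delta$ on $\partial Y\setminus(T\cup\cP)$, the quantity $\limsup\ell_{X_k}(\delta)$ is at most the length of $\delta$ in the complement of $DT\cup\cP$.
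\item[(b)] Suppose also that $\cP$ is a pants decomposition. Then for all large $k$, and every $X$ whose $\cP$-pinching geodesic consists of regular points,
\[
|V_R(X)-u(Y,T,\cP)|\leq1+C\sqrt{N\ell_X(\cP)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Mostow rigidity the reflection of $DY$ is realized by an isometry of the link complement. For large $k$, hyperbolic Dehn surgery \cite{Th} gives a structure on $DY$ with cone angle $2\pi/k$ along $DT\cup\cP$, which by uniqueness is also symmetric. These structures converge to the complete one, their volumes converge, and the length of their singular locus tends to zero. The half $Y$ has geodesic boundary except along $\cP$, where the dihedral angle is $\pi/k$. It is therefore the convex core of a convex cocompact structure on $Y_k$, for which $V_C\to u(Y,T,\cP)$ and $\beta\to0$. The conformal boundary is obtained from the boundary of the core by grafting along $\cP$, and this does not lengthen any curve which does not cross $\cP$. Together with (F1), this proves (a).

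For (b), let $\eta_k=\ell_{X_k}(\cP)$. By (F4), the set where $\cP$ has length at most $\eta_k$ is convex and has diameter $O(\sqrt{\eta_k})$. For large $k$, the only primitive geodesics shorter than $\epsilon_0$ at points of this set are the curves of $\cP$. These are closed geodesics in the structure just constructed, so they have infinite order, and the set consists of regular points. Follow the pinching geodesic from $X$ into this set, continue to $X_k$, and apply (F3).
\end{proof}

\begin{lemma}\label{lem:compare}
For every $\sigma\in S_m$ we have $\frac14\langle\widehat w_\sigma\rangle\geq U(\sigma)-Cm\sqrt{\log m}$.
\end{lemma}

\begin{proof}
Let $Y=S^2\times[0,1]$. Let $T$ consist of the vertical arcs at the $2m$ punctures and the curves of $v=(\delta_2,\dots,\delta_{m-1})$ at successive interior levels. Put $\cP=(\delta_1\times0)\cup(\delta_m\times1)$. The complement of $DT\cup\cP$ is the stack of $\widehat w_\sigma$, which is hyperbolic by Lemma~\ref{lem:hyperbolic}. In it, $\partial Y\setminus(T\cup\cP)$ consists of four totally geodesic spheres with $m+1$ cusps each. Reflection in the equator is also realized by an isometry, so each sphere is the double of an ideal $(m+1)$-gon.

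Such a polygon has area less than $\pi m$, and hence inradius $O(\log m)$. The Voronoi diagram of its sides is dual to a subdivision of the polygon whose vertices are those sides. The sides belonging to one cell of this subdivision all touch a common inscribed disk. So after triangulating the cells, every diagonal joins two sides at distance $O(\log m)$. This extends $\delta_1$ and $\delta_m$ to round pants decompositions $\cQ$ and $\cQ'$, such that $\cP'=(\cQ\times0)\cup(\cQ'\times1)$ has total length $O(m\log m)$.

The link $DT\cup\cP'$ is hyperbolic, since we have drilled out disjoint simple closed geodesics \cite{Ko}. Forgetting the singular circles shows that each boundary component of $Y_k$ is $\pi_1$-injective, so every point of Teichm\"uller space is regular. Apply Lemma~\ref{lem:pinch}(b) for $\cP'$ at the point $X_k$ which Lemma~\ref{lem:pinch}(a) provides for $\cP$. Letting $k\to\infty$, we obtain
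\[
\tfrac12\langle\cQ,v,\cQ',\overline v\rangle\leq\tfrac12\langle\widehat w_\sigma\rangle+Cm\sqrt{\log m}.
\]
At most $4m$ flips lead from $\cQ'$ to $\cQ$, by way of a fan triangulation. Append the intermediate decompositions to $(\cQ,v,\cQ')$. The resulting sequence contains $w_\sigma$, so \eqref{eq:stack} gives $\langle w_\sigma\rangle\leq\frac12\langle\cQ,v,\cQ',\overline v\rangle+Cm$. Now use Lemma~\ref{lem:stack}.
\end{proof}

\subsection{Accessory parameters}
Suppose that $X$ is the Riemann sphere with cone points $z_1,\dots,z_N\in\mathbb C$ of order $k$. Let $Q^F$ and $Q^K$ be the Schwarzian derivatives of local inverses of the coverings $\mathbb H^2\to X$ and $\Omega\to X$. They have the form
\[
Q^F=\sum_p\left(\frac{1-k^{-2}}{2(z-z_p)^2}+\frac{a_p}{z-z_p}\right),\qquad
Q^K=\sum_p\left(\frac{1-k^{-2}}{2(z-z_p)^2}+\frac{b_p}{z-z_p}\right).
\]
The coefficients $a_p$ and $b_p$ are the Fuchsian and Kleinian \emph{accessory parameters}. By the chain rule, $\phi=Q^K-Q^F$. Moving the cone points by a vector field $v$ gives the Beltrami differential $\bar\partial v$. So (F2) and the Cauchy--Pompeiu formula give
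\begin{equation}\label{eq:dV}
dV_R=\pi\re\sum_p(a_p-b_p)\,dz_p.
\end{equation}
Both local inverses are univalent on every disk without cone points. Let $d_p$ be the distance from $z_p$ to the nearest other cone point. Integrating the bound in (F3) around the circle $|z-z_p|=d_p/2$ gives
\begin{equation}\label{eq:residue}
|a_p|,\ |b_p|\leq12/d_p.
\end{equation}

The parameters $b_p$ are locally holomorphic functions of $z_1,\dots,z_N$. Indeed, a small motion of the cone points is induced by a Beltrami differential which depends holomorphically on them and vanishes on a fixed disk. Lift it to $\Omega$ and solve the Beltrami equation. By the Ahlfors--Bers theorem, the resulting local inverse on that disk depends holomorphically on the cone points.

The parameters $a_p$ are also defined when the $z_p$ are cusps, which we indicate by $k=\infty$, and \eqref{eq:residue} still holds. As $k\to\infty$ the hyperbolic metrics increase to the complete metric of the punctured sphere, smoothly on compact sets. So the $a_p$ converge to their values for $k=\infty$.

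For $k=\infty$, Zograf and Takhtajan \cite{ZT} proved that the $a_p$ are the partial derivatives of a single real function, a multiple of the Liouville action. Thus there is a function $G_N$ on the space of $N$-tuples of distinct points with
\[
dG_N=\re\sum_pa_p\,dz_p.
\]
They normalize three of the points. The general case follows by extending the function according to the rule $G_N(Az)=G_N(z)-\frac12\sum_p\log|A'(z_p)|$ for M\"obius maps $A$. A permutation of the points changes $G_N$ by a constant, which vanishes because the permutation has finite order. For three points we can take
\[
G_3=-\tfrac12\log|(z_1-z_2)(z_2-z_3)(z_3-z_1)|.
\]

\begin{lemma}\label{lem:collide}
The additive constants in the functions $G_N$ can be chosen so that, whenever $N\geq4$ and $z_1,z_2$ is a closest pair,
\[
G_N(z_1,\dots,z_N)=G_{N-1}(z_2,\dots,z_N)-\tfrac12\log|z_1-z_2|+O(1).
\]
\end{lemma}

\begin{proof}
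Write $z_1=z_2+y$, and suppose that $z_3,\dots,z_N$ are at distance at least $r>|y|$ from $z_2$. The annulus $|y|<|z-z_2|<r$ is $\pi_1$-injective in the punctured sphere. So the inverse of the uniformizing map is univalent on the corresponding strip in the coordinate $\log(z-z_2)$. Its Schwarzian derivative in that coordinate is $(z-z_2)^2Q^F-\frac12$. By (F3), this has modulus at most $24/\log^2(r/|y|)$ on the middle circle of the annulus. The residues of $(z-z_2)Q^F$ inside that circle sum to $1+a_1y$. Hence
\begin{equation}\label{eq:collide}
|a_1y+\tfrac12|\leq\frac{24}{\log^2(r/|y|)}.
\end{equation}

Put $H=G_N+\frac12\log|y|$. Its differential in $y$ is $\re\bigl((a_1y+\frac12)\,dy/y\bigr)$. By \eqref{eq:collide}, $H$ has a limit $H_0(z_2,\dots,z_N)$ as $y\to0$. In this limit the uniformizing maps converge to that of the sphere with $N-1$ punctures \cite{He}. So $a_1+a_2,a_3,\dots,a_N$ converge locally uniformly to the accessory parameters of that sphere. Thus $dH_0=dG_{N-1}$, and we choose the constant in $G_N$ so that $H_0=G_{N-1}$.

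Now let $z_1,z_2$ be a closest pair, at distance $r$, and move $z_1$ straight to $z_2$. The change in $H$ is bounded during the first half of this motion by \eqref{eq:residue}, and during the second half by \eqref{eq:collide}.
\end{proof}

\subsection{Random multicrossings}
We can now compute the mean of $U(\sigma)$. The Kleinian term in \eqref{eq:dV} is the only one that depends on the tangle, and an average over rotations will eliminate it.

\begin{proposition}\label{prop:mean}
If $\sigma\in S_m$ is uniformly random, then $\E\,U(\sigma)=\pi m\log m+O(m\sqrt{\log m})$.
\end{proposition}

\begin{proof}
Let $\xi_1,\dots,\xi_m$ be independent uniform points of the unit circle. Let $d=d(\xi)$ be the least distance between two of the $2m$ points $\pm\xi_j$. The probability that $d<x$ is at most $Cm^2x$, so $\E\log(4/d)=O(\log m)$.

For $0<|\zeta|<1$, put $z_j=\xi_j\zeta^j$ and $z_{j+m}=-z_j$. Join each such pair by a vertical semicircle in the upper half-space. This is a trivial tangle in a ball, with a conformal structure on its boundary. Give it cone angle $2\pi/k$, and write $X(t)$ for the resulting point of Teichm\"uller space when $\zeta=e^{-t}$. Since $d>0$ almost surely, this path extends to $t=0$. Let $\Phi_k(t)=\E\,V_R(X(t))$, and let $G(t)$ be the value of $G_{2m}$ at the cone points of $X(t)$.

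\emph{The value of $\Phi_k$ at $0$.} Regarding hemispheres about the origin as horizontal disks identifies our tangle with $T_\sigma$. Here $\sigma$ is read from the counterclockwise order of the points $\pm\xi_j$ in the upper half-plane, so it is uniformly random. On $X(0)$, each curve of $\cP_m$ is isotopic to a union of two rays from $0$ to $\infty$ through midpoints of gaps between cone points. The hyperbolic density at a point is at most $2$ divided by its distance to the cone points. Using the symmetry in the unit circle, we get $\ell_{X(0)}(\cP_m)\leq Cm\log(4/d)$.

This symmetry fixes both ends of the $\cP_m$-pinching geodesic from $X(0)$, and hence every point of it. At such a point a primitive geodesic shorter than $\epsilon_0$ must cross the circle of symmetry, since each side of that circle is a disk. It meets its mirror image and so equals it. It therefore crosses the circle twice and encloses $l$ consecutive cone points, where $2\leq l\leq2m-2$. Its class in $H_1(Y_k)=(\Z/k)^m$ has at least two nonzero coordinates. So it is not conjugate into a factor of $\pi_1(Y_k)=\Z/k*\dots*\Z/k$, and has infinite order. Thus the pinching geodesic consists of regular points. There are finitely many $\sigma$, so Lemmas~\ref{lem:upper} and~\ref{lem:pinch} show that, for all large $k$,
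\begin{equation}\label{eq:zero}
\Phi_k(0)=\E\,U(\sigma)+O(m\sqrt{\log m}).
\end{equation}

\emph{The values of $\Phi_k$ at $2$ and $4$.} Let $t\in\{2,4\}$. Then $d_p\geq|z_p|/2$ for every $p$. By \eqref{eq:dV} and \eqref{eq:residue}, rotating each $\xi_j$ to $1$ changes $V_R$ by $O(m)$. When every $\xi_j$ is $1$, the Kleinian group is the Fuchsian group of the second kind that uniformizes the right half-plane with its $m$ cone points. Its convex core is a surface with geodesic boundary of some length $\ell$, so $V_C=0$ and $\beta=\pi\ell$. The boundary of the sector
\[
\{z:\ |\arg z|\leq\pi/4,\ e^{-(m+1)t}\leq|z|\leq1\}
\]
encloses all $m$ cone points, and the hyperbolic density along it is at most $C/|z|$. Hence $\ell=O(m)$, and (F1) gives
\begin{equation}\label{eq:two}
\Phi_k(2)=O(m),\qquad\Phi_k(4)=O(m).
\end{equation}

\emph{Averaging.} Write $j(p)=j$ when $z_p=\pm\xi_j\zeta^j$. By \eqref{eq:dV},
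\[
\frac{d}{dt}V_R(X(t))=-\pi\re\sum_pj(p)\,z_pa_p+\pi\re\sum_pj(p)\,z_pb_p.
\]
The expectation of $\sum_pj(p)z_pb_p$ is a holomorphic function of $\zeta$ on the punctured disk. It is invariant under rotations of $\zeta$, because these can be absorbed into the $\xi_j$. It is therefore constant, and contributes nothing to
\[
\Phi_k(0)-2\Phi_k(2)+\Phi_k(4)=\int_2^4\Phi_k'(t)\,dt-\int_0^2\Phi_k'(t)\,dt.
\]
By \eqref{eq:residue}, both sums are at most $C_m/\max(t,d)$ in modulus for $0<t\leq4$, where $C_m$ depends only on $m$. This bound is integrable in $(t,\xi)$. So Fubini's theorem and dominated convergence give
\begin{equation}\label{eq:jensen}
\lim_{k\to\infty}\bigl(\Phi_k(0)-2\Phi_k(2)+\Phi_k(4)\bigr)=\pi\,\E\bigl(G(0)-2G(2)+G(4)\bigr).
\end{equation}

\emph{The values of $G$.} We use Lemma~\ref{lem:collide} to remove points one at a time until three remain. For $t\in\{2,4\}$ we can remove them in the order $-z_m,z_m,-z_{m-1},z_{m-1},\dots$, and when $\pm z_j$ is removed the least distance is comparable to $e^{-jt}$. So $G(t)=\frac12m(m+1)t+O(m)$, and $G(4)-2G(2)=O(m)$.

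For $t=0$ the points lie on the unit circle, so when $i$ of them remain the least distance is at most $2\pi/i$. On the other hand, when $z_p$ is removed this distance is at least the original value of $d_p$. Thus
\[
\tfrac12\log\bigl((2m)!\bigr)-O(m)\leq G(0)\leq\tfrac12\sum_p\log(1/d_p)+O(m).
\]
The probability that $d_p<x$ is at most $Cmx$, so $\E\log(1/d_p)\leq\log m+O(1)$. Hence $\E\,G(0)=m\log m+O(m)$. The proposition now follows from \eqref{eq:zero}, \eqref{eq:two} and \eqref{eq:jensen}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Lemma~\ref{lem:upper} and Proposition~\ref{prop:mean} bound the expected volume from above. For the lower bound we first cut the knot along spheres. After doubling, this gives a link with many short components, and we can delete those which obstruct further cutting.

We use the coordinates of arc presentations \cite{Dy}. Let $\Delta$ be a disk whose boundary has length $1$, and write
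\[
S^3=(\partial\Delta\times\D)\cup(\Delta\times\partial\D).
\]
For $j\in\Z/n$, choose independent uniform \emph{heights} $h_j\in\partial\Delta$, and put $\omega_j=(-1)^je^{\pi\sqrt{-1}\,j/n}$. The $j$th \emph{strand} is $\{h_j\}\times[\omega_{j-1},\omega_j]$, and the $j$th \emph{petal} is $[h_j,h_{j+1}]\times\{\omega_j\}$, where brackets denote chords. Their union $K$ is a uniformly random petal knot, in which the two ends of each petal have been moved to a common angle. Notice that $\omega_{j+1},\dots,\omega_{j+n-2}$ lie alternately on the two sides of the $j$th strand.

Assume that $n$ is large, and put $\lambda=\lceil\log n\rceil$ and $q=\lambda^4$. Divide $\partial\Delta$ into consecutive arcs $A_1,B_1,\dots,A_q,B_q$, where each $A_s$ has length $\lambda^{-5}$ and the $B_s$ have equal lengths. Let $A_s^\circ$ be obtained by removing a fraction $1/q$ of $A_s$ from each end. Let $\Delta_s\subset\Delta$ be the region between $A_s$ and the chord joining its endpoints. Then the sets
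\[
W_s=(A_s\times\D)\cup(\Delta_s\times\partial\D)
\]
are disjoint balls.

An index $j$ is \emph{marked}, with \emph{label} $s$, if $h_j\in A_s$. Each index is marked with probability $1/\lambda$. A \emph{visit} is a maximal run of consecutive marked indices with the same label $s$. We identify it with the corresponding arc of $K\cap W_s$. An interval of $\Z/n$ that begins and ends with marked indices is \emph{reducible} if its marked indices have a noncrossing partition in which each class has a single label, and no singleton class has its height in $\bigcup_sA_s^\circ$. We single out three configurations.
\begin{itemize}
\item A \emph{pin} is a marked index which lies in no reducible interval. A pin is a visit by itself.
\item A \emph{clamp} is a visit of four indices which is not properly contained in a reducible interval, and whose heights have relative order $2,4,1,3$ in $A_s$, with $A_s^\circ$ between the lowest and the highest.
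\item The $j$th petal is an \emph{$s$-rail} if $j$ and $j+1$ are pins with labels $s$ and $s+1$.
\end{itemize}

\begin{lemma}\label{lem:prob}
A given marked index is a pin with probability $1-O(\lambda^{-2})$. Moreover, the following event $\mathcal G$ has probability $1-O(1/n)$: for every $s$ there is a clamp with label $s$, and any $\lambda^{16}$ consecutive integers include both an even and an odd $j$ for which the $j$th petal is an $s$-rail.
\end{lemma}

\begin{proof}
Condition on the set of marked indices, and prescribe at most four of their heights. The other marked heights are independent and uniform in $\bigcup_sA_s$. Consider an interval with $\ell$ unprescribed marked indices. There are at most $4^{\ell+4}$ noncrossing partitions of its marked indices. A class with $r$ unprescribed members meets the requirements with probability at most $q^{-r}$ if it has a prescribed member. Otherwise the probability is $q^{1-r}$ when $r\geq2$, and $2/q$ when $r=1$. Each of these is at most $q^{-r/2}$. So the interval is reducible with probability at most $4^{\ell+4}\lambda^{-2\ell}$.

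Only $O(\ell)$ such intervals contain a given marked index, and the sum of these bounds over $\ell\geq1$ is $O(\lambda^{-2})$. With no heights prescribed, this proves the first claim. With two or four heights prescribed, it shows that a given position holds an $s$-rail with probability at least $c\lambda^{-10}$, and a clamp with label $s$ with probability at least $c\lambda^{-28}$.

With probability $1-O(1/n)$, no reducible interval has more than $\lambda$ marked indices, and no $3\lambda^2$ consecutive indices are unmarked. Then every reducible interval has length at most $\lambda^4$. So in bounding the probability of $\mathcal G$ we may ignore longer intervals in the definitions of rails and clamps. Occurrences at positions spaced $4\lambda^4$ apart then become independent. A given set of $\lambda^{16}$ consecutive integers lacks an $s$-rail of a given parity with probability at most $e^{-c\lambda^2}$. A given label lacks a clamp with probability at most $\exp(-cn\lambda^{-32})$. A union bound finishes the proof.
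\end{proof}

\begin{lemma}\label{lem:clamp}
Let $\kappa$ be a clamp with label $s$, and let $\tau$ be a visit consisting of one index with height in $A_s^\circ$. Then $\tau$ is not homotopic into $\partial W_s$, relative to its endpoints, in $W_s\setminus\kappa$.
\end{lemma}

\begin{proof}
Let $\kappa$ have indices $j+1,\dots,j+4$. Regard $W_s$ as a vertical cylinder, and slide both ends of $\kappa$ straight down to the bottom disk. Then $\kappa$ has five vertical segments, at the angles of $\omega_j,\dots,\omega_{j+4}$. Let $x_0,\dots,x_4$ be counterclockwise loops around them, based from the side of the cylinder. Their cyclic order is $x_0,x_2,x_4,x_1,x_3$. As for any grid diagram \cite[\S3.5]{OSS}, the horizontal disks between successive heights give a presentation
\[
\pi_1(W_s\setminus\kappa)=\langle x_0,\dots,x_4\mid x_0x_4,\ x_0x_2x_4x_3,\ x_2x_4x_1x_3,\ x_2x_1\rangle.
\]
Define a homomorphism to $S_3$ by
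\[
x_0,x_4\mapsto(12),\qquad x_1,x_2\mapsto(23),\qquad x_3\mapsto(13).
\]
The fundamental group of the annulus $\partial W_s\setminus\kappa$ has image $\langle(12)\rangle$. The strand of $\tau$ separates the even segments from the odd ones. So closing $\tau$ along the side of the cylinder gives $x_3$, $x_1x_3$ or $x_1$, according to its height. None of these maps into $\langle(12)\rangle$.
\end{proof}

Let $Y$ be the closure of $S^3\setminus\bigcup_sW_s$, and let $L$ be the union of the arcs of $K\cap Y$ that join two pins. The punctured spheres $\partial W_s\setminus K$ may be compressible, but we will see that compressing them does not disturb $L$.

\begin{lemma}\label{lem:spheres}
If $\mathcal G$ holds, then $\vol(K)\geq u(Y,L)$.
\end{lemma}

\begin{proof}
Choose a clamp $\kappa_s$ for each label $s$. Call the endpoints of these clamps and of all pins \emph{protected}. We isotope the balls $W_s$ by a sequence of moves, while the word visit keeps its original meaning. Each move pushes a disk of one sphere across a ball $Z$ whose interior misses all the spheres. We call the arcs of $K\cap Z$ \emph{cancelled}. The move removes their endpoints from $K\cap\bigcup_s\partial W_s$, and creates no new intersections. Any two cancelled arcs are nested or disjoint. We will show by induction that no protected point is removed.

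Suppose that the current union of punctured spheres has a compressing disk $E$, with boundary on $\partial W_s$. If $E\subset W_s$, it cuts $W_s$ into two balls, and we let $Z$ be the one not containing $\kappa_s$. Otherwise $E$ cuts the complement of $W_s$ into two balls. The remaining $W_{s'}$ are connected to one another by rails, so they all lie in one of these, and we let $Z$ be the other. In both cases $K\cap Z\neq\emptyset$, and we push $Z\cap\partial W_s$ across $Z$ to $E$.

Let $\alpha$ be an arc of $K\cap Z$. Its interior contains no protected point. The visits meeting $\alpha$ span an interval $J$ of indices. Join two of these visits if they contain the two ends of a cancelled arc lying in $\alpha$, possibly $\alpha$ itself. Since cancelled arcs are nested or disjoint, this generates a noncrossing partition, and each class has a single label.

Every original intersection point on $\alpha$ is the end of such a cancelled arc. So if a class consists of just one visit $\tau$, say with label $s'$, then $\tau$ is itself a cancelled arc. All moves before its cancellation were supported away from $\tau\cup\kappa_{s'}$, and at its cancellation a disk in $W_{s'}$ separated it from $\kappa_{s'}$. By Lemma~\ref{lem:clamp}, $\tau$ is not a single index with height in $A_{s'}^\circ$. Therefore $J$ is reducible, and it contains no pin. If it contained a chosen clamp it would equal that clamp, giving $\alpha=\kappa_s$, contrary to the choice of $Z$. This completes the induction.

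Each move lowers the number of intersections, so we reach a system of incompressible spheres, each with at least four punctures. Let $Y'$ be the region outside them. All the moves were supported away from $L$, so $(Y',L)$ is homeomorphic to $(Y,L)$. Lemma~\ref{lem:cut} gives $\vol(K)\geq u(Y',K\cap Y')\geq u(Y,L)$.
\end{proof}

Divide each $B_s$ into $\lambda^{14}$ equal arcs, called \emph{cells}, so that there are $\lambda^{18}$ cells in all. A petal is \emph{long} if the arcs of the list $A_1,B_1,\dots,A_q,B_q$ which contain its two heights are neither equal nor cyclically adjacent. Let $L'$ consist of the components of $L$ that contain at least one strand and meet only long petals. An index is \emph{retained} if its strand lies in $L'$, and no other index within distance $2\lambda^{16}$ of it has its height in the same cell.

For a cell $I$, let $m_I$ be the number of retained indices with height in $I$. List these indices in increasing order, and let $\sigma_I\in S_{m_I}$ be the relative order of their heights.

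\begin{proposition}\label{prop:cells}
If $\mathcal G$ holds, then
\[
\vol(K)\geq\tfrac14\sum_{I:\,m_I\geq3}\langle\widehat w_{\sigma_I}\rangle.
\]
\end{proposition}

\begin{proof}
Let $L''\subset L$ be the union of $L'$ and the rails. Lemma~\ref{lem:spheres} gives $\vol(K)\geq\frac12\vol(DL'')$. We will cut this link first along tori and then along spheres.

In the closure of $\Delta\setminus\bigcup_s\Delta_s$, choose disjoint arcs $f_s$ from $\Delta_s$ to $\Delta_{s+1}$, each cutting off a thin rectangle $R_s$ along $B_s$. Each petal can be isotoped within its own disk $\Delta\times\{\omega_j\}$. So we may assume that the $s$-rails run along the middle of $R_s$, and that a petal of $L'$ meets $R_s$ only by crossing it directly to an endpoint on $B_s$. The region
\[
(R_s\times\partial\D)\cup(B_s\times\D)
\]
is a cylinder $B_s\times\D^+$, where $\D^+$ is $\D$ with a collar attached. In this cylinder the $s$-rails are vertical lines in the collar, and the strands are horizontal chords extended radially across the collar.

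The annuli $f_s\times\partial\D$ double to tori in $DY$. These cut $DY$ into $q$ solid tori $S^1\times\D^+$ and a central piece $P\times\partial\D$, where $P$ is a sphere with $q$ holes. We claim that the tori, punctured by $DL''$, are incompressible.

In the central piece every arc of $DL''$ comes from a long petal. Its projection to $P$ either joins two different boundary circles, or joins one circle to itself and separates two others. So it is not homotopic into the boundary. Since $P\times\partial\D$ is irreducible with incompressible boundary, a compressing disk would cut off a ball containing one of these arcs, which is impossible. The same argument applies in a solid torus after the doubled rails are removed. Indeed, what remains is the product of a circle and a punctured disk, in which every chord has punctures on both sides. This proves the claim.

Apply Lemma~\ref{lem:cut} to those tori which meet $DL''$, and ignore the central piece. We get $\vol(K)\geq\frac14\sum_s\vol(\Lambda_s)$, where $\Lambda_s\subset S^2\times S^1$ is the double of the tangle in the $s$th solid torus. Its complement is a stack whose fiber is punctured by the doubled rails. Its curves are the doubled strands of $L'$ with heights in $B_s$, listed by increasing height and then by decreasing height.

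Now cut this stack along the fibers at the endpoints of the cells. These fibers are incompressible, and every cell gives rise to two blocks. If $w_I$ lists the curves with heights in $I$, then Lemma~\ref{lem:cut} gives
\[
\vol(\Lambda_s)\geq\sum_{I\subset B_s}\langle w_I,\overline w_I\rangle.
\]

Fix $I$ with $m_I\geq3$, and delete the curves of indices that are not retained. The endpoints of the remaining strands leave $2m_I$ gaps on $\partial\D$. Let $j<j'$ be integers representing cyclically consecutive retained indices of $I$. The points $\omega_i$ with $j<i<j'-1$ lie alternately in the two gaps between these strands. Since $j'-j>2\lambda^{16}$, each gap contains an $s$-rail. Keep one puncture for each gap, all in one hemisphere, and fill in the others. The curves are now those of $w_{\sigma_I}$. Deleting one copy each of the first and last curves gives $\langle w_I,\overline w_I\rangle\geq\langle\widehat w_{\sigma_I}\rangle$.
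\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the sum of $U(\sigma_I)$ over the cells with $m_I\geq3$. By Proposition~\ref{prop:cells} and Lemma~\ref{lem:compare},
\begin{equation}\label{eq:lower}
\vol(K)\geq S-Cn\sqrt{\log n}\qquad\text{whenever $\mathcal G$ holds.}
\end{equation}

We first count the retained indices. An index $j$ is retained unless one of the following occurs.
\begin{itemize}
\item It is marked. This has probability $\lambda^{-1}$.
\item The $\lambda^2$ nearest indices on one side of it are all unmarked. This has probability at most $2e^{-\lambda}$.
\item Some index within distance $\lambda^2$ is marked but is not a pin. By Lemma~\ref{lem:prob}, this has probability $O(\lambda^{-1})$.
\item Some petal within distance $\lambda^2$ is not long. This has probability $O(\lambda^{-2})$.
\item Another index within distance $2\lambda^{16}$ has its height in the same cell. This has probability $O(\lambda^{-2})$.
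\end{itemize}
So $m_*=\sum_Im_I$ satisfies $\E(n-m_*)=O(n/\lambda)$. By the convexity of $x\log x$,
\[
\sum_Im_I\log m_I\geq m_*\log(m_*/\lambda^{18})\geq n\log n-(n-m_*)(1+\log n)-18n\log\lambda.
\]

Let $\mathcal F$ be the $\sigma$-algebra generated by the heights of the marked indices and the cells of the unmarked ones. It determines which indices are retained. Given $\mathcal F$, the permutations $\sigma_I$ are independent and uniform. So Proposition~\ref{prop:mean} gives
\[
\E(S\mid\mathcal F)\geq\pi n\log n-C(n-m_*)\log n-Cn\sqrt{\log n}.
\]
By Lemma~\ref{lem:stack}, the conditional variance of $S$ is at most $C(\log n)^2\sum_Im_I^2$. We also have $\E\sum_Im_I^2\leq n+n^2\lambda^{-18}$. Hence $\E\,|S-\E(S\mid\mathcal F)|=O(n)$. Since $\mathcal G$ fails with probability $O(1/n)$ and volume is nonnegative, \eqref{eq:lower} yields
\[
\E\max\bigl(\pi n\log n-\vol(K),\,0\bigr)=O\bigl(n\sqrt{\log n}\bigr).
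\]
On the other hand, Lemma~\ref{lem:upper} and Proposition~\ref{prop:mean} give
\[
\E\bigl(\vol(K)-\pi n\log n\bigr)\leq Cn\sqrt{\log n}.
\]
As $|x|=x+2\max(-x,0)$, these two estimates prove the first statement of Theorem~\ref{thm:main}. The second follows from Markov's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} C. Adams, \emph{Thrice-punctured spheres in hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. 287 (1985), 645--656.

\bibitem{petal} C. Adams, T. Crawford, B. DeMeo, M. Landry, A. T. Lin, M. Montee, S. Park, S. Venkatesh and F. Yhee, \emph{Knot projections with a single multi-crossing}, J. Knot Theory Ramifications 24 (2015), 1550011.

\bibitem{AK} C. Adams and G. Kehne, \emph{Bipyramid decompositions of multicrossing link complements}, arXiv:1610.03830.

\bibitem{Ag} I. Agol, \emph{Small 3-manifolds of large genus}, Geom. Dedicata 102 (2003), 53--64.

\bibitem{AST} I. Agol, P. Storm and W. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, with an appendix by N. Dunfield, J. Amer. Math. Soc. 20 (2007), 1053--1077.

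\bibitem{BBB} M. Bridgeman, J. Brock and K. Bromberg, \emph{Schwarzian derivatives, projective structures, and the Weil--Petersson gradient flow for renormalized volume}, Duke Math. J. 168 (2019), 867--896.

\bibitem{CGHS} L. Colton, C. Glover, M. Hughes and S. Sandberg, \emph{A Reidemeister type theorem for petal diagrams of knots}, Topology Appl. 267 (2019), 106896.

\bibitem{Dy} I. Dynnikov, \emph{Arc-presentations of links: monotonic simplification}, Fund. Math. 190 (2006), 29--76.

\bibitem{EKZ} A. Eskin, M. Kontsevich and A. Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES 120 (2014), 207--333.

\bibitem{EZ} C. Even-Zohar, \emph{Models of random knots}, J. Appl. Comput. Topol. 1 (2017), 263--296.

\bibitem{EHLN1} C. Even-Zohar, J. Hass, N. Linial and T. Nowik, \emph{Invariants of random knots and links}, Discrete Comput. Geom. 56 (2016), 274--314.

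\bibitem{EHLN2} C. Even-Zohar, J. Hass, N. Linial and T. Nowik, \emph{The distribution of knots in the Petaluma model}, Algebr. Geom. Topol. 18 (2018), 3647--3667.

\bibitem{Fo} G. Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. 155 (2002), 1--103.

\bibitem{He} D. Hejhal, \emph{Universal covering maps for variable regions}, Math. Z. 137 (1974), 7--20.

\bibitem{Ka} M. Kapovich, \emph{Hyperbolic manifolds and discrete groups}, Progress in Mathematics 183, Birkh\"auser, 2001.

\bibitem{Ko} S. Kojima, \emph{Isometry transformations of hyperbolic 3-manifolds}, Topology Appl. 29 (1988), 297--307.

\bibitem{KS} K. Krasnov and J.-M. Schlenker, \emph{On the renormalized volume of hyperbolic 3-manifolds}, Comm. Math. Phys. 279 (2008), 637--668.

\bibitem{Ob} M. Obeidin, \emph{Volumes of random alternating link diagrams}, arXiv:1611.04944.

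\bibitem{OSS} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Grid homology for knots and links}, Mathematical Surveys and Monographs 208, Amer. Math. Soc., 2015.

\bibitem{Sch} J.-M. Schlenker, \emph{The renormalized volume and the volume of the convex core of quasifuchsian manifolds}, Math. Res. Lett. 20 (2013), 773--786.

\bibitem{So} T. Soma, \emph{The Gromov invariant of links}, Invent. Math. 64 (1981), 445--454.

\bibitem{TT} L. Takhtajan and L.-P. Teo, \emph{Liouville action and Weil--Petersson metric on deformation spaces, global Kleinian reciprocity and holography}, Comm. Math. Phys. 239 (2003), 183--240.

\bibitem{Th} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.

\bibitem{Vi} G. Viaggi, \emph{Volumes of random 3-manifolds}, J. Topol. 14 (2021), 504--537.

\bibitem{Wo} S. Wolpert, \emph{Behavior of geodesic-length functions on Teichm\"uller space}, J. Differential Geom. 79 (2008), 277--334.

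\bibitem{ZT} P. Zograf and L. Takhtajan, \emph{On Liouville's equation, accessory parameters, and the geometry of Teichm\"uller space for Riemann surfaces of genus 0}, Math. USSR-Sb. 60 (1988), 143--161.

\end{thebibliography}

\end{document}
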